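\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,bm}
\usepackage[margin=2.54cm]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\textup{OPT}}
\newcommand{\LP}{\textup{LP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Stochastic Jobs Meet Release Dates and Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study preemptive throughput maximization for stochastic jobs. Each job has a release date, a deadline, a reward, and an independent random size which is learned only when the job completes. The benchmark is the best adaptive policy, which may interrupt and resume jobs freely. To our knowledge, a constant-factor approximation of this benchmark for arbitrary size distributions was known only when all jobs share one time window, where the ratio is $4/27$. For arbitrary windows and arbitrary distributions, we prove the following:
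\begin{enumerate}
\item A ratio of $1/2-\eps$ on one machine, $1/e-\eps$ on unrelated machines without migration, and $1/13$ on identical machines with migration. The algorithm is deterministic, runs in polynomial time, and outputs a fixed timetable. No ratio above $1/2$ is possible for timetables.
\item If the reward of a job may depend on its size, then the worst-case gap of the time-indexed relaxation on a horizon $T$ lies between $\Omega(\log T/\log\log T)$ and $O(\log T)$. The lower bound uses one machine and a common deadline. Thus the constant-factor rounding theorems for non-martingale bandits fail once arms have release dates. A constant factor is restored by a machine of speed $1+\eps$.
\end{enumerate}
\end{abstract}

\section{Introduction}

In stochastic scheduling, a scheduler knows the distribution of the size of each job, but learns the actual size only by running the job. An optimal policy reacts to every completion it observes, and so its natural description is a decision tree of exponential size. The aim is to compute a simple policy whose expected performance is close to optimal.

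We consider throughput, that is, the total reward of the jobs which are completed between their release dates and deadlines. For known sizes, the preemptive problem is well understood. Lawler \cite{Lawler} gave a dynamic program for one machine, and Kalyanasundaram and Pruhs \cite{KP} gave a constant-factor approximation for identical machines. The study of random sizes together with release dates and due dates goes back at least to Pinedo \cite{Pinedo}, who found optimal policies in special cases, mainly for exponential sizes.

Approximation guarantees for arbitrary distributions began with the stochastic knapsack problem of Dean, Goemans and Vondr\'ak \cite{DGV}, in which all jobs share one window and none may be interrupted. Gupta, Krishnaswamy, Molinaro and Ravi \cite{GKMR} allowed rewards to be correlated with sizes and jobs to be cancelled, and the ratio for that problem was improved to $1/2-\eps$ by Li and Yuan \cite{LY} and by Ma \cite{Ma}. When an interrupted job may be resumed, the problem becomes a finite-horizon bandit problem without the martingale assumption. Gupta et al.\ obtained the first constant ratio for such bandits by rounding a time-indexed LP, and Ma improved it to $4/27$. Xu, Ghuge and Perez-Salazar \cite{XGP} allow individual deadlines and random expirations, but not preemption. In all of these works, every job is available from the start.

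We study the preemptive problem with arbitrary release dates and deadlines. This models, for example, a computing service which has a calendar of reserved tasks, knows their running times only statistically, and is paid for the tasks it finishes on time. For fixed rewards we obtain constant ratios. For size-dependent rewards we determine the gap of the time-indexed LP up to a factor of $O(\log\log T)$, and it turns out to be unbounded.

\section{Preliminaries and Our Results}\label{sec:prelim}

Time is divided into \textbf{slots}, where slot $t$ is the interval $[t,t+1)$. Each job $j\in[n]$ has an integer \textbf{release date} $r_j\ge0$, an integer \textbf{deadline} $d_j>r_j$, and a \textbf{reward} $w_j\ge0$. Let $T:=\max_j d_j$. There are $m$ machines, and the \textbf{size} of job $j$ on machine $i$ is a positive integer random variable $P_{ij}$ with distribution function $F_{ij}$. The size vectors of different jobs are independent. Each distribution has finite support and is listed explicitly, and all numbers are written in binary. The machines are \textbf{unrelated} in general, and \textbf{identical} if $P_{ij}=P_j$ for all $i$.

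In each slot $t$, a \textbf{policy} gives each machine at most one unfinished job $j$ with $r_j\le t<d_j$, and gives no job to two machines. It may base this choice on past completions and on its own random bits. A job completes when its total service reaches its size, and the policy then earns its reward. Unless stated otherwise, all service of a job must take place on one machine. On identical machines we also consider the model with \textbf{migration}, in which this restriction is lifted. In either model, $\OPT$ denotes the largest expected reward of a policy.

A \textbf{timetable} fixes in advance which job each machine serves in each slot, subject to the same rules. If that job has already completed, then the machine idles. Define
\[
h(y):=1-\Big(1-\frac ym\Big)^m \quad (0\le y\le m),\qquad c_m:=\int_0^1h(u)\,du .
\]
Then $c_1=1/2$ and $c_2=5/12$. Since $h(y)\ge1-e^{-y}$, we have $c_m\ge1/e$ for every $m$.

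\begin{theorem}\label{thm:unrelated}
Given an instance with $m$ unrelated machines and $\eps\in(0,1)$, Algorithm \ref{alg:main} outputs a timetable with expected reward at least $(1-\eps)\,c_m\OPT$. It is deterministic, and runs in time polynomial in the input length and $1/\eps$.
\end{theorem}

\begin{remark}
On one machine the ratio is $1/2-\eps$. The best guarantee we know of against the preemptive optimum is the ratio $4/27$ which follows from Ma's theorem for bandits \cite{Ma}. That theorem allows more general jobs, but it needs a common window and time polynomial in $T$.
\end{remark}

\begin{theorem}\label{thm:migration}
On identical machines, Algorithm \ref{alg:main} with $\eps=1/50$ earns at least $\OPT/13$, even if the optimal policy may migrate jobs.
\end{theorem}

The \textbf{adaptivity gap} is the infimum, over all instances, of the expected reward of the best timetable divided by $\OPT$.

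\begin{theorem}\label{thm:gap}
With or without migration, some timetable earns at least $\OPT/2$. On one machine, the adaptivity gap is exactly $1/2$.
\end{theorem}

\begin{remark}
The first claim can also be derived from the theorem of Bradac, Singla and Zuzic \cite{BSZ} on submodular probing, by treating each unit of service as an item. We prove it directly, because Theorems \ref{thm:unrelated} and \ref{thm:migration} need a distributional version of it.
\end{remark}

We next consider one machine and \textbf{size-dependent rewards}: job $j$ earns $w_j(k)\ge0$ if it completes with size $k$. For a set $A=\{t_1<t_2<\cdots\}$ of slots in $[r_j,d_j)$, we say that $j$ \textbf{follows} $A$ if it is served in these slots until it completes. It then occupies slot $t_k$ exactly when $P_j\ge k$. Let $\pi_j(A,t)$ be the probability that it occupies slot $t$. The time-indexed relaxation lets each job follow its own random set, and asks only that each slot be occupied at most once in expectation:
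\begin{align}
\text{maximize}\quad&\sum_j\sum_A x_j(A)\sum_{k\le|A|}w_j(k)\,\Prob[P_j=k] \tag{LP-slot}\label{LP:slot}\\
\text{subject to}\quad&\sum_j\sum_A x_j(A)\,\pi_j(A,t)\le1&&\forall t,\label{eqn:load}\\
&\sum_Ax_j(A)=1,\qquad x_j(A)\ge0&&\forall j,A.\notag
\end{align}
Let $\LP$ denote its value. It satisfies $\OPT\le\LP$ (Lemma \ref{lem:relax}).

\begin{theorem}\label{thm:upper}
For size-dependent rewards, the following randomized policies can be computed in time polynomial in the input length and $T$:
\begin{enumerate}
\item A policy with expected reward at least $\LP/(12(1+\log_2T))$.
\item For each $\eps\in(0,1]$, a policy for a machine of speed $1+\eps$ with expected reward at least $\eps\,\LP/12$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
For each integer $K\ge2$, there is an instance with rewards in $\{0,1\}$ and a common deadline $T=K^{O(K)}$ for which $\LP\ge\frac K4\OPT>0$. Hence the gap of \ref{LP:slot} is $\Omega(\log T/\log\log T)$.
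\end{theorem}

\begin{remark}
A job is a bandit arm whose state is its attained service. If all windows coincide, then \ref{LP:slot} is the time-indexed bandit relaxation, whose gap is constant \cite{GKMR,Ma}. Theorem \ref{thm:lower} shows that release dates alone destroy this property. It is a statement about the relaxation, and not a hardness result. We do not know whether size-dependent rewards admit a constant ratio at unit speed.
\end{remark}

\subsection{An Overview of Our Techniques}\label{sec:overview}

An \textbf{allotment} is a vector $\bm a\in\mathbb Z_{\ge0}^n$. It is \textbf{feasible} if one machine can give each job $j$ exactly $a_j$ slots in $[r_j,d_j)$. By a theorem of Horn \cite{Horn}, a preemptive schedule with these service amounts exists if and only if the earliest-deadline-first (EDF) schedule meets all deadlines. Let $\cA$ be the set of feasible allotments.

Suppose that each machine $i$ draws an allotment from a distribution $x_i$ on $\cA$. For $z\in[0,1)$, set
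\[
y_{ij}(z):=\sum_{\bm a\in\cA:\;F_{ij}(a_j)>z}x_i(\bm a),\qquad y_j(z):=\sum_{i=1}^my_{ij}(z).
\]
Thus $y_j(z)$ is the expected number of machines which offer $j$ a completion probability above $z$. For fixed rewards, we use the concave configuration program
\begin{equation}\tag{CP}\label{CP}
\text{maximize}\quad\Psi(x):=\sum_{j=1}^nw_j\int_0^1h(y_j(z))\,dz\quad\text{over distributions $x_1,\dots,x_m$ on $\cA$}.
\end{equation}
Let $\Psi^*$ be its value. Drawing one configuration per machine, and giving each job to its best offer, is the rounding of Fleischer et al.\ \cite{FGMS} for separable assignment problems.

To compare $\Psi^*$ with $\OPT$, we take as allotments the service amounts in a random run of the optimal policy. Following a random path of an adaptive policy is a device from stochastic probing \cite{GNS,BSZ}. Extracting one distribution per agent from a policy which interleaves the agents is used for matching by Borodin, MacRury and Rakheja \cite{BMR}. The random path costs a factor of $1/2$, and collisions between machines cost a factor of $1-1/e$. These two losses cannot both be tight for the same job, and treating them together gives $1/e$ in place of their product.

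For size-dependent rewards, a job may be valuable only when it is nearly as long as its window. The relevant quantity is then the amount of waiting it can afford. Jobs for which this amount is about the same can be rounded together, which gives the logarithmic upper bound. For the lower bound we nest $K$ such scales. Each job leaves room for the jobs of smaller scales, but these occasionally overrun. The overruns add little to the expected load of any slot, yet serving a single overrun uses up all the waiting that the enclosing job can afford.

\section{Comparing the Optimal Policy with \ref{CP}}\label{sec:compare}

Fix an optimal policy. We let it idle on histories of probability zero, so that it is defined on every history.

For a job $j$, the \textbf{hypothetical run} for $j$ uses the same random bits and the same sizes of the other jobs as the true run, but $j$ never completes. Let $\tau_j$ be the total service of $j$ in this run, and let $I_j$ be the machine which serves it. If $\tau_j=0$, or if migration is allowed, set $I_j:=1$. The hypothetical run is independent of the sizes of $j$, and it agrees with the true run until $j$ completes. Hence the service of $j$ in the true run is
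\[
S_j=\min\{P_{I_jj},\tau_j\},
\]
and $j$ completes if and only if $P_{I_jj}\le\tau_j$. Define the non-increasing function $G_j(z):=\Prob[F_{I_jj}(\tau_j)>z]$. Then
\begin{equation}\label{eqn:opt}
\OPT=\sum_jw_j\,\E[F_{I_jj}(\tau_j)]=\sum_jw_j\int_0^1G_j(z)\,dz .
\end{equation}

\begin{lemma}\label{lem:ghost}
Let $H_j(z):=\Prob[F_{I_jj}(S_j)>z]$. If $\phi$ is concave and non-decreasing on $[0,1]$ with $\phi(0)=0$, then
\[
\sum_jw_j\int_0^1\phi(H_j(z))\,dz\ \ge\ \OPT\cdot\int_0^1\phi(u)\,du .
\]
\end{lemma}

\begin{proof}
Any random variable $P$ with distribution function $F$ satisfies $\Prob[F(P)>z]\ge1-z$. Condition on $(I_j,\tau_j)=(i,\tau)$, which does not change the law of $P_{ij}$. As $F_{ij}(S_j)=\min\{F_{ij}(P_{ij}),F_{ij}(\tau)\}$, the conditional probability of $F_{ij}(S_j)>z$ is at least $1-z$ whenever $F_{ij}(\tau)>z$. Therefore $H_j(z)\ge(1-z)G_j(z)$, and the assumptions on $\phi$ give
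\[
\phi(H_j(z))\ge G_j(z)\,\phi(1-z).
\]
Both factors on the right are non-increasing in $z$. By Chebyshev's integral inequality,
\[
\int_0^1\phi(H_j(z))\,dz\ \ge\ \int_0^1G_j(z)\,dz\cdot\int_0^1\phi(u)\,du .
\]
Multiplying by $w_j$, summing, and applying \eqref{eqn:opt} proves the lemma.
\end{proof}

\begin{proposition}\label{prop:unrelated}
Without migration, $\Psi^*\ge c_m\OPT$.
\end{proposition}

\begin{proof}
Let $x_i$ be the law of the vector of service amounts given by machine $i$ in the true run. This vector is always feasible. Each job is served by at most one machine and $F_{ij}(0)=0$, so $y_j=H_j$. Now apply Lemma \ref{lem:ghost} with $\phi=h$.
\end{proof}

For migration we use the following result about deterministic jobs.

\begin{theorem}[Kalyanasundaram and Pruhs \cite{KP}]\label{thm:KP}
If a set of jobs with release dates and deadlines has a feasible preemptive schedule with migration on $m$ identical machines, then it has one without migration on $6m-5$ machines.
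\end{theorem}

\begin{proposition}\label{prop:migration}
On identical machines with migration, $\Psi^*\ge0.0788\,\OPT$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:KP} to the sizes $(S_j)_j$ from the true run. This splits the jobs into $6m$ groups, some of them empty, each of which gives a feasible allotment. Let every $x_i$ be the law of the allotment of a uniformly random group. Then $y_j=H_j/6$. Apply Lemma \ref{lem:ghost} with $\phi(u)=h(u/6)$, and note that
\[
\int_0^1h(u/6)\,du\ \ge\ \int_0^1(1-e^{-u/6})\,du=6e^{-1/6}-5>0.0788 . \qedhere
\]
\end{proof}

\section{Proving Theorems \ref{thm:unrelated} and \ref{thm:migration}}\label{sec:main}

We prove the next statement in Section \ref{sec:efficient}.

\begin{proposition}\label{prop:solve}
A solution $x$ of \ref{CP} with $\Psi(x)\ge(1-\eps)\Psi^*$ can be computed deterministically in time polynomial in the input length and $1/\eps$. Each $x_i$ is returned as an explicit list of allotments and probabilities.
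\end{proposition}

For allotments $\bm a^1,\dots,\bm a^m\in\cA$, define
\[
\Phi(\bm a^1,\dots,\bm a^m):=\sum_jw_j\max_iF_{ij}(a^i_j).
\]

\begin{algorithm}[H]
\caption{Timetable}\label{alg:main}
\begin{algorithmic}[1]
\Require an instance with fixed rewards, and $\eps\in(0,1)$.
\Ensure a timetable without migration.
\State Compute $x$ as in Proposition \ref{prop:solve}.
\For{$i=1,\dots,m$}
\State Choose $\bm a^i$ in the support of $x_i$ to maximize the expectation of $\Phi$, where $\bm a^1,\dots,\bm a^{i-1}$ are as already chosen, and $\bm a^{i'}\sim x_{i'}$ independently for $i'>i$.
\EndFor
\State Assign each job $j$ to a machine $i$ which maximizes $F_{ij}(a^i_j)$, and set its other allotments to $0$.
\State \Return the EDF schedule of $\bm a^i$ on each machine $i$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorems \ref{thm:unrelated} and \ref{thm:migration}]
Lowering entries of an allotment preserves feasibility. The output is therefore a timetable, and its expected reward is $\Phi(\bm a^1,\dots,\bm a^m)$.

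If all the allotments are drawn independently from $x_1,\dots,x_m$, then the AM--GM inequality gives
\[
\E[\Phi]=\sum_jw_j\int_0^1\Big(1-\prod_{i=1}^m\big(1-y_{ij}(z)\big)\Big)dz\ \ge\ \Psi(x).
\]
The integrands are step functions whose breakpoints are values of the $F_{ij}$. Thus this expectation can be computed exactly in polynomial time, and the same holds after some allotments have been fixed. No choice in the loop decreases it, so the timetable earns at least $(1-\eps)\Psi^*$. An EDF schedule consists of $O(n)$ intervals, and so it can be written down in polynomial time.

Theorem \ref{thm:unrelated} now follows from Proposition \ref{prop:unrelated}. Theorem \ref{thm:migration} follows from Proposition \ref{prop:migration}, since $0.98\cdot0.0788>1/13$.
\end{proof}

\section{Solving \ref{CP} Efficiently}\label{sec:efficient}

We first solve a deterministic problem on one machine. The argument adapts the dynamic program of Lawler \cite{Lawler} to jobs which have several possible lengths.

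\begin{lemma}\label{lem:dp}
Suppose that each job $j$ has an explicit finite set $X_j\subseteq\mathbb Z_{\ge0}$ containing $0$, and rational profits $g_j:X_j\to[0,\infty)$ with $g_j(0)=0$. For $\delta\in(0,1)$, one can find a feasible $\bm a\in\prod_jX_j$ which maximizes $\sum_jg_j(a_j)$ to within a factor of $1-\delta$, in time polynomial in the input length and $1/\delta$.
\end{lemma}

\begin{proof}
Delete from $X_j$ all lengths above $d_j-r_j$. Let $\gamma$ be the largest remaining profit, which we may assume is positive. The optimum is at least $\gamma$, so replacing each profit $g$ by $\lfloor ng/(\delta\gamma)\rfloor$ loses at most a factor of $1-\delta$. Total profits are now integers between $0$ and $n^2/\delta$, and we solve this problem exactly.

Number the jobs by non-decreasing deadline. The schedule of an allotment always serves the released unfinished job of least index. Let $R$ consist of the release dates and $T$. For $0\le j\le n$, for $s<t$ in $R$, and for a profit $v$, let $\cC_j(s,t,v)$ be the class of allotments of profit $v$ such that:
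\begin{itemize}
\item each positive entry belongs to a job $j'\le j$ with $s\le r_{j'}<t$;
\item the schedule meets all deadlines and ends by time $t$.
\end{itemize}
The \emph{work} of an allotment is the sum of its entries. Its \emph{finish time} is the time at which its schedule ends, or $s$ for the zero allotment. For each non-empty class we compute two representatives, one of least work and one of least finish time. The answer is read from the non-empty class $\cC_n(\min R,T,v)$ with the largest $v$.

At level $j=0$ there is only the zero allotment. For $j\ge1$, form a \emph{candidate} for $[s,t)$ as follows. Cut $[s,t)$ at points of $R$ into at most six intervals, pick a representative of level $j-1$ for each interval, add these together, and pick a length in $X_j$ for job $j$. There are polynomially many candidates, and we can test the membership of each in a class by constructing its schedule. It remains to show that the least work and the least finish time in $\cC_j(s,t,v)$ are attained by candidates.

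Let $\bm a\in\cC_j(s,t,v)$. If $a_j=0$, then $\bm a\in\cC_{j-1}(s,t,v)$, and both representatives of that class are candidates. If $a_j$ is the only positive entry, then $\bm a$ is itself a candidate. Otherwise, let $c$ be the completion time of $j$, and let $\bm a^-$ be $\bm a$ with $a_j$ set to $0$.

A \emph{busy period} is a maximal run of slots used by the schedule of $\bm a^-$. Each one starts at a release date, at which time all earlier work of $\bm a^-$ is finished. Cut $[s,t)$ at the start of the last busy period. For each $\theta\in\{r_j,c\}$, also cut at the last start of a busy period which is at most $\theta$, and at the first which exceeds $\theta$, whenever these exist. This gives at most six intervals. On each of them, the corresponding part of $\bm a^-$ lies in a class of level $j-1$.

Call an interval \emph{simple} if it contains no busy period, or contains exactly one and this starts at its left end. The last interval is simple, as is every interval with $r_j$ or $c$ in its interior. Replace the parts of $\bm a^-$ as follows:
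\begin{itemize}
\item On a simple interval, use the representative of least finish time. Its slots are a subset of those used before.
\item On any other interval, use the representative of least work. Such an interval lies inside $[r_j,c)$ or is disjoint from it.
\end{itemize}
The new parts do not interact, and they meet their deadlines. Their total profit is unchanged. Their total work, their overall finish time, and the number of slots they use in $[r_j,c)$ have not increased. Job $j$ has the lowest priority, so it delays none of them, and with length $a_j$ it still completes by time $c$. This candidate lies in $\cC_j(s,t,v)$, has no more work than $\bm a$, and finishes no later.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:solve}]
We use the Frank--Wolfe method \cite{FW}. Let $\delta:=\eps/3$ and $\theta:=\delta/m^2$. Start with every $x_i$ concentrated on the zero allotment. Given the current solution $x$, with functions $y=(y_j)_j$, define the linear functional
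\[
\ell(f):=\sum_jw_j\int_0^1h'(y_j(z))\,f_j(z)\,dz .
\]
Maximizing $\ell$ over solutions of \ref{CP} splits into one problem for each machine $i$, with profits
\[
g_j(a)=w_j\int_0^{F_{ij}(a)}h'(y_j(z))\,dz .
\]
We may restrict $a$ to $0$ and the support of $P_{ij}$, because rounding down to this set preserves both feasibility and $F_{ij}(a)$. Lemma \ref{lem:dp} thus yields a solution $x'$, with one allotment per machine, whose functions $y'$ satisfy $\ell(y')\ge(1-\delta)\ell(y^*)$. Here $y^*$ belongs to an optimal solution. We replace $x$ by $(1-\theta)x+\theta x'$.

Since $h$ is concave and $h(0)=0$,
\[
\ell(y'-y)\ \ge\ \ell\big((1-\delta)y^*-y\big)\ \ge\ (1-\delta)\Psi^*-\Psi(x).
\]
On $[0,m]$ we have $h''\ge-1$ and $u\le m\,h(u)$. The latter gives $(u'-u)^2\le m(u+u')\le m^2(h(u)+h(u'))$. By Taylor's theorem,
\[
\Psi\big((1-\theta)x+\theta x'\big)\ \ge\ \Psi(x)+\theta\,\ell(y'-y)-\theta^2m^2\Psi^*\ \ge\ \Psi(x)+\theta\big((1-2\delta)\Psi^*-\Psi(x)\big).
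\]
After $k$ steps we therefore have $(1-2\delta)\Psi^*-\Psi(x)\le(1-\theta)^k\Psi^*$. Taking $k=\lceil\theta^{-1}\ln(1/\delta)\rceil$ gives $\Psi(x)\ge(1-\eps)\Psi^*$. Each step adds at most one allotment to each support. The probabilities are polynomials in $\theta$ of degree at most $k$, so all numbers have polynomial length.
\end{proof}

\section{A Tight Adaptivity Gap}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The schedule produced by one true run of the optimal policy is a timetable. On fresh sizes, its expected reward is $\sum_jw_jF_{I_jj}(S_j)$. By Lemma \ref{lem:ghost} with $\phi(u)=u$, the mean of this quantity is at least $\OPT/2$. This proves the first claim.

For the second, take one machine and $K^2$ jobs of reward $1$, each with window $[0,K^2)$ and size uniform on $\{1,\dots,K\}$. A job which is given $a$ slots completes with probability at most $a/K$. Hence every timetable earns at most $K$.

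An adaptive policy can run the jobs to completion one after another. Let $N$ be the least index with $P_1+\dots+P_N\ge K^2$. At least $N-1$ jobs complete, and Wald's identity gives $\E[N]\ge2K^2/(K+1)$. Thus $\OPT\ge2K-3$, and we let $K\to\infty$.
\end{proof}

\section{Proving Theorems \ref{thm:upper} and \ref{thm:lower}}\label{sec:correlated}

In this section there is one machine, and rewards are size-dependent.

\begin{lemma}\label{lem:relax}
We have $\OPT\le\LP$, and \ref{LP:slot} can be solved in time polynomial in the input length and $T$.
\end{lemma}

\begin{proof}
Let $A_j$ be the set of slots in which $j$ is served in its hypothetical run from Section \ref{sec:compare}. This set is independent of $P_j$, and $j$ follows it in the true run. If $x_j$ is the law of $A_j$, then the objective equals $\OPT$, and the left side of \eqref{eqn:load} is the probability that slot $t$ is used.

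For the second claim, view a set $A$ as a path in the acyclic graph whose nodes are the pairs (time, number of slots taken so far). The objective and \eqref{eqn:load} are linear in the flows on the arcs. We can therefore solve a flow LP of polynomial size and decompose its solution into paths.
\end{proof}

\subsection{Rounding \ref{LP:slot}}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $x$ be an optimal solution, and draw $A_j=\{t_{j,1}<t_{j,2}<\cdots\}$ from $x_j$, independently for each $j$. A \emph{unit} is a pair $(j,k)$ with $k\le|A_j|$, and it is \emph{active} if $P_j\ge k$. By \eqref{eqn:load}, for each $t$ the expected number of active units with $t_{j,k}=t$ is at most $1$. Moreover,
\begin{equation}\label{eqn:units}
\LP=\E\Big[\sum_{\text{units }(j,k)}w_j(k)\,\bm 1_{[P_j=k]}\Big].
\end{equation}

\emph{Part 1.} The \emph{lag} of unit $(j,k)$ is $t_{j,k}-r_j-(k-1)$. It lies in $[0,T-1]$ and is non-decreasing in $k$. For each power of two $\lambda\le T$, let class $\lambda$ consist of the units with lag in $[\lambda-1,2\lambda-2]$. Before drawing the sets, fix a class which contributes at least $\LP/(1+\log_2T)$ to \eqref{eqn:units}.

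Let $k_j$ be the largest $k$ for which $(j,k)$ is in this class, and discard $j$ if there is none. Draw $U_j$ uniformly from $\{0,\dots,\lambda-1\}$. The \emph{tentative run} of $j$ consists of the $\min\{k_j,P_j\}$ consecutive slots starting at $r_j+U_j$. It ends by $d_j$, because $U_j$ is at most the lag of $(j,k_j)$.

A unit $(j,k)$ with $k\le k_j$ has lag at most $2\lambda-2$. It can therefore land in slot $t$ only if $t-\lambda+1\le t_{j,k}\le t+2\lambda-2$, and it then does so with probability at most $1/\lambda$. Hence the expected number of tentative runs which contain any given slot is at most $3$.

Keep each job independently with probability $1/6$. Whenever the machine is free and some kept job has its tentative start in the current slot, start one such job, and serve it until it completes or has received $k_j$ slots. A kept job $j$ is certainly started if its first slot lies in the tentative run of no other kept job. Conditional on $(A_j,U_j,P_j)$ and on $j$ being kept, this has probability at least $1-3/6$. So the reward of each unit in the class is collected with probability at least $1/12$.

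\emph{Part 2.} Time is now continuous, and the machine supplies $1+\eps$ units of service per unit of time. The \emph{span} of unit $(j,k)$ is $t_{j,k}+1-r_j$. Keep each job independently with probability $\eps/6$. A kept job is \emph{pending} at time $t\in[r_j,d_j)$ if it is unfinished and has received less than $|A_j|$ service. Its \emph{key} is the larger of $t-r_j$ and the span of its current unit. Always serve a pending job of least key, breaking ties by index.

Condition on $j$ being kept, on $A_j$, and on $P_j=k\le|A_j|$. Let $N$ be the span of $(j,k)$, so that $k\le N$ and $r_j+N\le d_j$. Suppose that $j$ has not completed by time $r_j+N$. Throughout $[r_j,r_j+N)$ it is then pending with key at most $N$. So in this interval the machine gives more than $\eps N$ service to other jobs with keys at most $N$.

Each unit $(j',k')$ served in this way is active, has span at most $N$, and satisfies $r_j-N\le r_{j'}<r_j+N$. Hence $t_{j',k'}\in[r_j-N,r_j+2N)$. The expected number of active units of other kept jobs in these $3N$ slots is at most $\eps N/2$. By Markov's inequality, $j$ completes on time with conditional probability at least $1/2$. The claim follows from \eqref{eqn:units}.
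\end{proof}

\subsection{An Unbounded Gap}

Fix $K\ge2$, and put $D:=K^3$ and $\eta:=1/K^2$. A \textbf{block} of level $1$ is a single slot, and we set $L_1:=1$ and $\sigma_1:=0$. For $k\ge2$, let $\sigma_k:=DL_{k-1}$. A block of level $k$ consists of $D$ blocks of level $k-1$, called its \textbf{children}, each followed by a \textbf{spacer} of $4\sigma_k$ slots. Its length is $L_k=\sigma_k+4D\sigma_k\le5D^2L_{k-1}$.

Let $[0,L_K)$ be a block of level $K$, and let $T:=2L_K=K^{O(K)}$.

Each block $B$ has one job, which is released at the start $r$ of $B$ and has deadline $T$. Let $k$ be the level of $B$. The \textbf{canonical set} $A$ of this job consists of the spacers which follow the children of $B$ (or of $B$ itself if $k=1$), together with all slots after $B$. Thus it misses exactly $\sigma_k$ slots of the window. The job has the following \textbf{checkpoints}:
\begin{itemize}
\item the end of $B$, which it passes with probability $\eta$;
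\item for each $k'=k,\dots,K-1$, the end of the spacer following the block of level $k'$ which contains $B$, which it passes with probability $1/D$.
\end{itemize}
These trials are independent. If $\theta$ is the first checkpoint which the job fails to pass, then its size is $\theta-r-\sigma_k$ and its reward is $0$. If it passes all of them, then its size is $T-r-\sigma_k$ and its reward is $1$. A job which follows its canonical set therefore completes at the first checkpoint it fails to pass.

We say that a job is \textbf{from} a block if its own block is contained in that block.

\begin{lemma}\label{lem:lp_large}
$\LP\ge K\eta/2$.
\end{lemma}

\begin{proof}
Suppose that every job follows its canonical set. A block of level $k$ contains $D^{k-l}$ blocks of level $l$. The job of each of these is unfinished at the end of the large block with probability $\eta D^{-(k-l)}$. So the expected number of jobs from a block of level $k$ which are unfinished at its end is $k\eta\le1/K$. Taking $k=K$ shows that the expected reward is $K\eta$, and that each slot after $L_K$ has expected load at most $1$.

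Now consider a slot $t<L_K$. Of the jobs whose blocks contain $t$, only that of the smallest block has $t$ in its canonical set. Every other job which occupies $t$ is from a child, already ended, of a block containing $t$.

A child whose spacer has also ended contributes at most $1/(KD)$ to the expected load, as its jobs have met one more checkpoint. There are at most $(K-1)D$ such children. At most one child has $t$ in its spacer, and it contributes at most $1/K$. The expected load of $t$ is thus at most $2$.

Giving probability $1/2$ to each canonical set, and probability $1/2$ to the empty set, is therefore feasible for \ref{LP:slot}.
\end{proof}

\begin{lemma}\label{lem:opt_small}
$\OPT\le2\eta$.
\end{lemma}

\begin{proof}
Fix any policy. Call a released job of level $k$ \emph{live} if it is unfinished and has waited for at most $\sigma_k$ slots since its release. A job which stops being live is never live again. We use two facts about a job of level $k$ and one of its checkpoints $\theta$:
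\begin{enumerate}
\item[(a)] If the job is live at time $\theta$ or later, then it passes $\theta$. Indeed, it is unfinished after at least $\theta-r-\sigma_k$ slots of service.
\item[(b)] The trial at $\theta$ is independent of the history at any time before $\theta-\sigma_k$. Indeed, by then the job has received fewer than $\theta-r-\sigma_k$ slots.
\end{enumerate}

Let $\nu_k:=\eta+(k-1)/D$. We claim that for each block of level $k$, conditional on any history up to its start, the expected number of jobs from the block which are live at its end is at most $\nu_k$. For $k=1$ this follows from (a) and (b).

Let $B$ have level $k\ge2$, and let $b$ be its own job. Call a child of $B$ \emph{used} if some job from that child is live at the midpoint of the spacer which follows it. Such a job has a lower level than $b$, so it has waited for fewer than $\sigma_k$ slots. It has thus received more than $\sigma_k$ of the first $2\sigma_k$ slots of the spacer. It follows that there is only one such job for this child, and that $b$ is no longer live.

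Let $Z$ be the number of used children. A child which is not used has no live job at the end of $B$. For a used child, the one live job has a checkpoint at the end of the spacer, $2\sigma_k$ slots after the midpoint. By (a) and (b), it is live at the end of $B$ with conditional probability at most $1/D$.

The job $b$ can be live at the end of $B$ only if $Z=0$. This event is determined $2\sigma_k$ slots before $B$ ends. By (a) and (b), $b$ is then live at the end of $B$ with conditional probability at most $\eta$. The expectation in the claim is therefore at most
\[
\frac{\E[Z]}{D}+\eta\,\Prob[Z=0].
\]
By induction, each child is used with probability at most $\nu_{k-1}$, conditional on the history up to its start. Applying this to the children after the first used one gives $\E[Z]\le(1+D\nu_{k-1})\,\Prob[Z\ge1]$. The last display is thus at most $\max\{\nu_{k-1}+1/D,\eta\}=\nu_k$, which proves the claim.

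A job of level $k$ which earns its reward waits for at most $\sigma_k$ slots, and completes no earlier than $T-\sigma_k>L_K$. It is therefore live at time $L_K$. Hence the expected reward of the policy is at most $\nu_K\le\eta+K/D=2\eta$.
\end{proof}

Serving only the job of level $K$ earns $\eta>0$. Together with Lemmas \ref{lem:lp_large} and \ref{lem:opt_small}, this proves Theorem \ref{thm:lower}.

\section{Conclusion and open problems}

For fixed rewards, preemptive stochastic throughput with arbitrary windows has a constant-factor approximation on one machine, on identical machines, and on unrelated machines without migration. For size-dependent rewards, the time-indexed relaxation loses a nearly logarithmic factor at unit speed, and only a constant factor with any fixed amount of extra speed.

The main question we leave open is whether size-dependent rewards admit a constant ratio at unit speed. By Theorem \ref{thm:lower}, this would require a stronger upper bound on $\OPT$ than \ref{LP:slot}. For fixed rewards on one machine, a ratio above $1/2$ would require a policy which reuses the time freed by early completions. On unrelated machines, a timetable with ratio $1/2$ always exists, but we can only compute one with ratio $1/e-\eps$. Can an efficient adaptive policy close this gap?

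\end{document}
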